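\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oh}{\mathcal O}
\newcommand{\sH}{\mathcal H}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
\newcommand{\fie}{\varphi}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\QED}{\ifhmode\unskip\nobreak\fi\quad\ensuremath{\mathrm{QED}}\par\medskip}
\numberwithin{equation}{section}

\begin{document}

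\title{Fano 3-folds in any codimension, \\ elephants and K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a numerical criterion for a family of prime Fano 3-folds with
terminal quotient singularities to have K\"ahler--Einstein general
member. Suppose that $X$ has a quasismooth anticanonical K3 surface,
and let $r$ be the largest index of a point of $X$. If
$-K_X^3+\frac23\le\frac{16}r$, a general deformation of $X$ is K-stable.
No equations of $X$ are used, so the codimension is arbitrary. The
result applies to the Pfaffian families, and to prime families in
codimension~4, Tom and Jerry alike, apart from a few of large degree.
In small degree, the same method excludes all curves and nonsingular
points as maximal centres.
\end{abstract}

\section{Introduction and the Calabi problem for\\ Fano 3-folds}

In this paper a {\em Fano $3$-fold} is a complex projective 3-fold $X$
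with terminal singularities and with $A=-K_X$ ample. It is
{\em quasismooth} if its singularities are cyclic quotient points, and
{\em prime} if it is $\Q$-factorial and every Weil divisor is
numerically an integer multiple of $A$. Its {\em codimension} is that
of its embedding by the graded ring $\bigoplus H^0(X,mA)$.

Graded ring methods have produced many hundreds of families: 95
hypersurfaces, 85 complete intersections in codimension~2, and 70
families in codimension~3, all but one of them Pfaffian
\cite{ABR}, \cite{GRDB}. In codimension~4 there are 145 numerical
candidates. Brown, Kerber and Reid \cite{BKR} realise 115 of them, each
in at least two ways, called Tom and Jerry. Prime examples are now known
for almost all the candidates; see Takagi \cite{T2}.

To pass from these lists to moduli spaces one needs to know which
families contain K-polystable varieties, or equivalently, varieties with
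a K\"ahler--Einstein metric. This is the {\em Calabi problem}. For the
105 nonsingular families it is solved in \cite{Cal}. For the singular
ones, progress has followed the codimension. The hypersurfaces were
treated in a series of papers running from Cheltsov \cite{Ch} to Campo
and Okada \cite{CO}; for codimension~2, see \cite{KOW}, \cite{O} and
\cite{WCI}. These arguments work with the equations of $X$. For singular
prime families in codimension $\ge3$, the results that we know of are
confined to a few cases with special birational geometry, such as the
birationally rigid Pfaffians of \cite{KOW}. From codimension~4 onwards
there is no normal form for the equations to start from.

Our main result is Theorem~\ref{th!main}: for a prime Fano 3-fold with a
K3 elephant, one inequality on the Hilbert series implies that a general
deformation is K-stable. It makes no difference how the family was
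constructed, or how many other families share its Hilbert series.

The closest earlier work is Abban and Zhuang's treatment of nonsingular
Fano 3-folds \cite{AZ2}, and the idea of restricting to a K3 surface of
Picard rank~1 is theirs. Section~\ref{s!anc} recalls it, and explains
why it does not carry over to orbifolds as it stands.
Section~\ref{s!main} states and discusses the result, and
Section~\ref{s!exa} works through examples. The proof occupies
Sections~\ref{s!vol}--\ref{s!off}, and Section~\ref{s!max} applies it to
birational geometry.

\section{Ancestral examples}\label{s!anc}

\subsection{Stability thresholds}
Let $V$ be a projective klt variety with an ample $\Q$-divisor $A$, and
$E$ a prime divisor over $V$. We omit pullbacks from the notation. Write
$a(E)$ for the log discrepancy of $E$, and set
\[
t(E)=\sup_{0\le D\sim_\Q A}\ord_ED,\qquad
s(E)=\frac1{A^{\dim V}}\int_0^\infty\vol(A-uE)\,du.
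\]
The stability threshold $\delta(V)$ is the infimum of $a(E)/s(E)$, and
$\delta_P(V)$ is the infimum over those $E$ whose centre contains the
point $P$.

Besides Nadel vanishing and inversion of adjunction, we use the following
known results.

\begin{description}
\item{(A)} A Fano 3-fold $X$ is K-stable if and only if $\delta(X)>1$.
It then has a K\"ahler--Einstein metric and finite automorphism group,
and the condition is Zariski open in families. If $\delta(X)<\frac43$,
then $\delta(X)=a(E)/s(E)$ for a divisor $E$ that is an lc place of an lc
pair $(X,\Gamma)$ with $\Gamma\sim_\Q A$. See \cite{LXZ}, \cite{BLX} and
the references there. If this $E$ is exceptional then by \cite{BCHM},
1.4.3, it is the only exceptional divisor of a projective birational
morphism $Y\to X$ with $Y$ $\Q$-factorial.

\item{(B)} If $S\in|A|$ and $(X,S)$ is plt, then for every $P\in S$,
\begin{equation}\label{eq!AZ}
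\delta_P(X)\ge\min\bigl\{4,\ \tfrac43\delta_P(S)\bigr\},
\end{equation}
where $S$ is polarised by $A|_S$. This is the adjunction theorem of
\cite{AZ1}, Section~3. The constants arise because $s(S)=\frac14$, and
because the refinement of $A$ by $S$ consists of the complete linear
series $(1-u)A|_S$, which multiplies the invariant $s$ on $S$ by
$3\int_0^1(1-u)^3du=\frac34$.

\item{(C)} An ideal $\fa$ of finite colength at a nonsingular surface
point has multiplicity $e(\fa)\ge4/\lct(\fa)^2$; see \cite{dFEM}.
\end{description}

\subsection{Nonsingular prime Fano 3-folds}
Let $X$ be a nonsingular prime Fano 3-fold of degree $A^3\le14$ with $A$
very ample. In outline, the argument of \cite{AZ2} passes a K3 surface
$S\in|A|$ of Picard rank~1 through a given point $P$. Curves on $S$
cannot be very singular, so that $\delta_P(S)$ is close to
$3/\sqrt{A^3}$. Then \eqref{eq!AZ} gives $\delta_P(X)>1$. Points lying on
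lines need separate treatment, using the projective geometry of $X$.

\subsection{General conclusions}
Most singular families in low codimension have $h^0(A)=1$ or $2$. In the
first case a general point lies on no anticanonical divisor at all. In
the second it lies on just one, and we have to cover the degenerate
members of the pencil. We also have no description of the curves of low
degree.

The new point of this paper is that {\em a single K3 surface controls
the whole $3$-fold}. It contains all the orbifold points and meets every
curve, so \eqref{eq!AZ} deals with every centre except a nonsingular
point off $S$. At such a point, the two estimates that we need can both
be transported from $S$ by vanishing theorems.

\section{The main result}\label{s!main}

\subsection{Numerical data and elephants}
A quasismooth Fano 3-fold has a genus $g=h^0(A)-2$ and a basket of points
$\frac1{n_i}(1,a_i,n_i-a_i)$. Its degree is
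\begin{equation}\label{eq!RR}
A^3=2g-2+\sum\frac{b_i(n_i-b_i)}{n_i},
\end{equation}
where $0<b_i<n_i$ is the inverse of $a_i$ modulo $n_i$ (see \cite{ABR}).
We write $r=\max n_i$, with $r=1$ if $X$ is nonsingular. Note that $r$ is
the maximum of the indices, and not their least common multiple.

\begin{dfn}\rm
A {\em K3 elephant} of $X$ is a surface $S\in|A|$ that is nonsingular
away from the orbifold points of $X$, and at each of them is given by
setting the orbinate of weight~1 to zero.
\end{dfn}

Thus $S$ is a K3 surface with Du Val points $A_{n_i-1}$, the pair $(X,S)$
is plt, and $X\setminus S$ is nonsingular and affine.

\subsection{Main theorem}

\begin{thm}\label{th!main}
Let $X$ be a quasismooth prime Fano $3$-fold with a K3 elephant $S$, and
suppose that
\begin{equation}\label{eq!main}
A^3+\frac23\le\frac{16}r.
\end{equation}
If $S$ has Picard rank~$1$, then $X$ is K-stable. In any case, a general
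member of the deformation family of $X$ is K-stable, and so is
K\"ahler--Einstein.
\end{thm}

We deduce this from the following estimate.

\begin{thm}\label{th!est}
Let $X$ be a quasismooth prime Fano $3$-fold with a K3 elephant of Picard
rank~$1$. Choose an integer $m$ such that
\begin{equation}\label{eq!m}
m\ge r,\quad (m+1)A^3>\tfrac83,\quad\hbox{and $A^3>4$ if $m\le2$}.
\end{equation}
Choose real numbers $d\ge mA^3$ and
$\tau\ge\frac12\bigl(1+\sqrt{d+r+1}\,\bigr)$, and set
$\theta=\frac{4\tau}3-\frac{\tau-1}{3m}$. Then
\begin{equation}\label{eq!est}
\frac4{\delta(X)}\le\max\Bigl\{3,\ \ \tau+\frac d{4\tau},\ \
\frac1{3m}+\theta+\frac d{9\theta}\Bigr\}.
\end{equation}
\end{thm}

\subsection{Discussion of the result}
Some bound on $rA^3$ is necessary for K-stability: by Liu \cite{Liu}, a
K-semistable quasismooth Fano 3-fold has $A^3\le64/r$. Primality cannot
be dropped either. The product of $\PP^1$ and a del Pezzo surface of
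degree~1 has $A^3=6$ and infinite automorphism group.

Inequality \eqref{eq!main} is mild in low codimension. For $g\ge1$, the
candidates in codimension~4 are the 15 baskets with $g=1$ and
$\sum(n_i-1)=6$, and the 13 with $2\le g\le6$ and $\sum(n_i-1)=6-g$. By
\eqref{eq!RR}, 21 of these 28 satisfy \eqref{eq!main}.
Theorem~\ref{th!est} covers one more, and the other six are listed in
\ref{s!fail}. Every candidate with $g\ge1$ in codimension $\le3$
satisfies \eqref{eq!main}. For $g=0$ and $-1$ the degrees are much
smaller, and a hand check of the baskets found no failure in codimension
$\le4$. On this count, the results cover all the Pfaffian families, and
136 of the 142 Hilbert series in codimension~4 with $|A|\ne\emptyset$.
We have not rerun the count against \cite{GRDB} by computer, and the
theorems do not depend on it.

The geometric hypotheses are those that one usually checks in
constructing a family. For example, the main theorem of \cite{T2} proves
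both primality and the existence of a K3 elephant for 31 families in
codimension~4. More generally, by Sano \cite{Sa}, a Fano 3-fold having an
anticanonical divisor with isolated singularities deforms to a
quasismooth one with a K3 elephant.

Each family to which Theorem~\ref{th!main} applies gives an irreducible
component of the K-moduli space. In particular, when a Hilbert series
satisfying \eqref{eq!main} has a prime Tom and a prime Jerry family with
K3 elephants, the reducibility found in \cite{BKR} persists in the moduli
space of K\"ahler--Einstein Fano 3-folds.

\subsection{Flowchart}
Section~\ref{s!vol} bounds $s(E)$ in terms of $t(E)$ and a Seshadri
constant, on any surface or 3-fold of Picard rank~1. In
Section~\ref{s!K3} we deform until every curve on $S$ is a multiple of
$A$, and then bound the log canonical thresholds, the stability
thresholds and the base loci on $S$. Section~\ref{s!off} turns the first
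of these into a bound on $t(E)$ at points off $S$, and the last into a
bound on the Seshadri constant there. It then assembles the proof.

\subsection{Further outlook}
We do not prove that every quasismooth member is K-stable, as \cite{CO}
does for hypersurfaces. We say nothing about the three codimension~4
candidates with $|A|=\emptyset$, or about the Tom and Jerry families of
Picard rank $\ge2$. We do not know a prime family whose general member
fails to be K-stable.

\section{Extended example}\label{s!exa}

The main worked example of \cite{BKR} is
$X\subset\PP^7(1,1,2,3,3,4,4,5)$, of genus~0, with one point
$\frac1n(1,1,n-1)$ for each $n=2,3,4,5$. Here $A^3=\frac{43}{60}$ and
$r=5$. In Theorem~\ref{th!est}, take $m=5$, $d=\frac{43}{12}$ and
$\tau=2.05$. The last two entries of \eqref{eq!est} are less than $2.5$
and $2.9$. So every prime $X$ with these invariants and a K3 elephant of
Picard rank~1 has $\delta(X)\ge\frac43$. We do not need to know which of
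the Tom or Jerry formats gave rise to it.

Takagi's three pairs of prime families \cite{T1} in $\PP^7(1^4,2^4)$,
$\PP^7(1^5,2^3)$ and $\PP^7(1^6,2^2)$ have $r=2$ and
$A^3=4,\frac{11}2,7$, so they all satisfy \eqref{eq!main}.

The case $g=1$ with one point $\frac17(1,2,5)$ has $A^3=\frac{12}7$, and
just fails \eqref{eq!main}. However, with $m=7$, $d=12$ and
$\tau=\frac12+\sqrt5$, the last two entries of \eqref{eq!est} are less
than $3.84$ and $3.99$. So the conclusion of Theorem~\ref{th!main} still
holds.

\subsection{Failure}\label{s!fail}
The six codimension~4 cases that our estimate does not reach are as
follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
g&\hbox{basket}&rA^3\\ \hline
2&\frac15(1,1,4)&14\\
2&\frac15(1,2,3)&16\\
3&\frac12(1,1,1),\ \frac13(1,1,2)&31/2
\end{array}
\qquad
\begin{array}{c|c|c}
g&\hbox{basket}&rA^3\\ \hline
3&\frac14(1,1,3)&19\\
4&\frac13(1,1,2)&20\\
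5&\frac12(1,1,1)&17
\end{array}
\]

\section{Volumes in Picard rank 1}\label{s!vol}

Let $V$ be a $\Q$-factorial projective variety of Picard rank~1 and
dimension 2 or 3, with an ample class $A$. Let $\pi\colon Y\to V$ be a
projective birational morphism, with $Y$ $\Q$-factorial, that contracts a
single prime divisor $E$ to a point. Then $Y$ has Picard rank~2, and $-E$
is relatively ample. Set
\[
\nu=\nu(E)=-(-E)^{\dim V}>0.
\]
The use of the movable threshold in the next proof comes from Fujita
\cite{Fu}, Stibitz and Zhuang \cite{SZ}, and \cite{AZ2}; part (I) is
essentially known.

\begin{lem}\label{l!vol}
Let $T$ be any real number with $T\ge t(E)$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\Roman{enumi})}
\item If $\dim V=2$, then $3s(E)\le T+\dfrac{A^2}{\nu T}$.
\item If $\dim V=3$ and $A-\ep E$ is nef for some $\ep>0$, then
$4s(E)\le\ep+T+\dfrac{A^3}{\ep\nu T}$.
\end{enumerate}
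\end{lem}

\paragraph{Proof} In (I), put $\fie(u)=\vol(A-uE)/A^2$ and $c=A^2/\nu$.
In (II), we may assume by continuity that $N=A-\ep E$ is ample, and we
put
\[
\fie(u)=\langle(A-uE)^2\rangle\cdot N/A^3\quad\hbox{and}\quad
c=A^3/(\ep\nu).
\]
The brackets denote the moving intersection product \cite{BFJ}, taken to
be zero outside the big cone. We claim that in both cases
\begin{equation}\label{eq!int}
3\int_0^\infty\fie(u)\,du\le T+c/T.
\end{equation}

Write $t=t(E)$, and let $\eta\le t$ be the supremum of those $u$ for
which $A-uE$ is movable. For $0\le u<\eta$, two general members of a
multiple of $A-uE$ have no common component, so their moving
intersection is at most their total intersection. Thus
$0\le\fie(u)\le1-u^2/c$; in particular $\eta^2\le c$.

Suppose that $\eta<t$. Then exactly one prime divisor $D$ on $Y$ has class
proportional to $A-uE$ with $u>\eta$, because two of them would give a
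movable class beyond $\eta$. Its class is proportional to $A-tE$. For
$\eta<u<t$, in the decomposition
\[
A-uE=\frac{t-u}{t-\eta}(A-\eta E)+\frac{u-\eta}{t-\eta}(A-tE),
\]
the second summand is a multiple of $D$ contained in every effective
$\Q$-divisor of this class. Hence
$\fie(u)\le\bigl(\frac{t-u}{t-\eta}\bigr)^2(1-\eta^2/c)$.

Whether or not $\eta<t$, integrating gives
\[
3\int_0^\infty\fie\le 2\eta+t\Bigl(1-\frac{\eta^2}c\Bigr)
\le T+2\eta-\frac{T\eta^2}c\le T+\frac cT.
\]
This proves \eqref{eq!int}, and hence (I).

For (II), the derivative of the volume at a big class $L$ in the
direction $N$ is $3\langle L^2\rangle\cdot N$, by \cite{BFJ}, Theorem~A.
Since $A-uE-vN=(1-v)A-(u-v\ep)E$, we get
\[
s(E)=3\int_0^1\!\int_0^\infty(1-v)^2\,
\fie\Bigl(\frac{u-v\ep}{1-v}\Bigr)\,du\,dv.
\]
Now $\fie=1$ on the negative axis, because $E$ is exceptional. Therefore
\[
s(E)=3\int_0^1\Bigl((1-v)^2v\ep+(1-v)^3\int_0^\infty\fie\Bigr)dv
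=\frac\ep4+\frac34\int_0^\infty\fie,
\]
and \eqref{eq!int} finishes the proof. \QED

We also need lower bounds for $\nu$.

\begin{lem}\label{l!loc} Write $a=a(E)$ and $P=\pi(E)$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\Roman{enumi})}
\item If $P$ is a surface point of type $A_{n-1}$, with $n\ge1$, then
$\nu a^2\ge4/n$.
\item If $P$ is a nonsingular $3$-fold point and $b=\ord_E\fm_P$, then
$b\le a/3$ and $b\nu(a-b)^2\ge4$.
\end{enumerate}
\end{lem}

\paragraph{Proof} For sufficiently divisible $k$, the ideal
$\fa=\pi_*\Oh_Y(-kE)$ generates $\Oh_Y(-kE)$. In (I), its pullback to the
orbifold chart $\C^2$ has multiplicity $nk^2\nu$ and log canonical
threshold $\le a/k$. Now apply (C).

In (II), $b\le a/3$ because $\lct(\fm_P)=3$. Let $H$ be a general
nonsingular surface germ through $P$, so that $\ord_EH=b$. The pair
$(V,H+\fa^{(a-b)/k})$ has log discrepancy zero at $E$. By inversion of
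adjunction, $\lct(\fa|_H)\le(a-b)/k$. The strict transform of $H$ is
relatively equivalent to $-bE$, so $e(\fa|_H)=k^2b\nu$. Apply (C) again.
\QED

\section{On the elephant}\label{s!K3}

Let $X$ be a quasismooth prime Fano 3-fold with a K3 elephant $S$.

\subsection{Picard rank 1}
The first part of the next lemma is the orbifold form of a result of
Beauville \cite{Be}.

\begin{lem}\label{l!NL}
\begin{enumerate}
\renewcommand{\labelenumi}{(\Roman{enumi})}
\item In a very general small deformation of $(X,S)$, the $3$-fold is
still prime, and the surface has Picard rank~$1$.
\item If $S$ has Picard rank~$1$, then every curve on $S$ is numerically
equivalent to $kA$ for an integer $k\ge1$.
\end{enumerate}
\end{lem}

\paragraph{Proof} Let $X^0$ and $S^0$ be the nonsingular loci. First,
$\Cl X=H^2(X^0,\Z)$. Indeed, every class in $H^2(X^0,\Z)$ has a multiple
in $H^2(X,\Z)=\Pic X$. So by the exponential sequence it is the class of a
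line bundle on $X^0$, and this extends over the orbifold charts. In
particular, primality is preserved in orbifold deformations.

(I) View $X$ and $S$ as orbifolds. Deformations of the pair are
controlled by $T_X(-\log S)\cong\Omega^2_X(\log S)$. Its $H^2$ is a Hodge
piece of $H^4(X\setminus S,\C)$, which is zero because $X\setminus S$ is
an affine 3-fold. So the deformation space is nonsingular. Consider
\[
0\to\Omega^2_X\to T_X(-\log S)\to T_S\to0.
\]
We have $h^2(\Omega_X^2)=b_2(X)=1$. The space $H^1(T_S)$ has dimension
$20-\sum(n_i-1)$, and parametrises first order deformations of the
minimal resolution of $S$ that keep its exceptional curves. So by local
Torelli, the period map has rank $\ge19-\sum(n_i-1)$. This is the
dimension of the locus in the period domain where $A$ and the exceptional
curves remain algebraic. The image is therefore open in that locus, and
at a very general point there are no further algebraic classes over $\Q$.

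(II) The group $H^3(X,S;\Z)=H_3(X\setminus S,\Z)$ is torsion free, since
$X\setminus S$ has the homotopy type of a complex of real dimension
$\le3$. At an orbifold point, the link of $X$ is obtained from the link
of $S$ by attaching cells of dimension 4 and 5. So Mayer--Vietoris gives
$H^3(X^0,S^0;\Z)=H^3(X,S;\Z)$. It follows that $\Cl X\to H^2(S^0,\Z)$ has
torsion free cokernel. The class of a curve has a multiple in the image
of this map, so is itself in the image. Now use that $X$ is prime. \QED

From now on we assume that $S$ has Picard rank~1. The selfintersection of
$A|_S$ is $A^3$. The {\em index} of a point $P\in S$ is the order
$n\le r$ of its local group.

\subsection{Thresholds}
The next lemma bounds the singularities of a curve by its genus. Knutsen
\cite{Kn} uses the same principle for Seshadri constants on nonsingular
K3 surfaces.

\begin{lem}\label{l!lct}
If $C\equiv kA$ is an irreducible curve on $S$ through a point $P$ of
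index $n$, then
\[
\frac2{\lct_P(S,C)}\le k\bigl(1+\sqrt{nA^3+n+1}\,\bigr).
\]
\end{lem}

\paragraph{Proof} Let $c=\lct_P(S,C)$. We may assume that $c<1$, so that
$c$ is computed by an exceptional divisor $F$ over $P$. Since $S$ has
rational singularities, any such divisor can be extracted on its own by a
morphism $Y\to S$: take a resolution and contract the other exceptional
curves. Write $a=a(F)$ and $\nu=\nu(F)$. Then $K_Y+F\equiv aF$, and the
strict transform of $C$ is $C'\equiv kA-\frac acF$. So by
Lemma~\ref{l!loc},
\[
(K_Y+F+C')C'=k^2A^3-\frac{1-c}{c^2}\,\nu a^2
\le k^2A^3-\frac{4(1-c)}{nc^2}.
\]
The left side is the degree of $K+\Diff(F)$ on the normalisation of $C'$.
The different is effective. Since $C'$ meets $F$, the pair $(Y,F+C')$ is
not plt along $C'$, so the different has a coefficient $\ge1$. Hence the
left side is $\ge-1$. Rearranging,
\[
(2/c-1)^2\le k^2nA^3+n+1,
\]
and the result follows because $k\ge1$. \QED

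\begin{lem}\label{l!delta}
Let $d$ and $\tau$ be as in Theorem~\ref{th!est}.
\begin{enumerate}
\renewcommand{\labelenumi}{(\Roman{enumi})}
\item $(S,\frac1\tau D)$ is lc for every effective $\Q$-divisor
$D\equiv A|_S$.
\item $4/\delta_P(X)\le\tau+\dfrac d{4\tau}$ for every $P\in S$.
\end{enumerate}
\end{lem}

\paragraph{Proof} We have $nA^3\le mA^3\le d$ and $n\le r$ at every
point. So (I) follows from Lemma~\ref{l!lct}, because $D$ is a convex
combination of divisors $\frac1kC$.

Let $F$ be an exceptional divisor over $P\in S$, with log discrepancy
$a$. By (I), $t(F)\le\tau a$. Lemma~\ref{l!vol}, (I) with $T=\tau a$ and
Lemma~\ref{l!loc}, (I) give
\[
3s(F)\le\tau a+\frac{A^3}{\nu\tau a}\le\Bigl(\tau+\frac d{4\tau}\Bigr)a.
\]
The same bound holds for a curve $F\equiv kA$ on $S$, since then $a=1$
and $3s(F)=1/k\le\tau$. Thus $3/\delta_P(S)\le\tau+\frac d{4\tau}$, and
(II) follows from \eqref{eq!AZ}. \QED

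\subsection{Base points}
The next lemma is proved by the usual argument of Reider and
Ein--Lazarsfeld type.

\begin{lem}\label{l!bp}
Let $m$ satisfy \eqref{eq!m}. For every $P\in S$ there is a form
$f\in H^0(X,jA)$ with $1\le j\le m$ and $f(P)\ne0$.
\end{lem}

\paragraph{Proof} Let $n$ be the index of $P$, and $j$ the largest
multiple of $n$ with $j\le m$. We first check that
\begin{equation}\label{eq!Re}
j^2nA^3>4,\quad\hbox{and}\quad(j-1)nA^3>1\ \hbox{ if $j\ge2$}.
\end{equation}
If $n\ge2$ then $2j\ge m+1$, so $jA^3>\frac43$, while $jn\ge4$ and
$(j-1)n\ge j$. If $n=1$ and $j=m\ge3$, then
$(m-1)A^3\ge\frac12(m+1)A^3>\frac43$ and $m^2>3(m-1)$. If $n=1$ and
$m\le2$, then $A^3>4$.

Next we find an effective $\Q$-divisor $\Delta\equiv\lambda A$ on $S$,
with $\lambda<j$, such that $P$ is an isolated point of its non-klt
locus. Multiplicities and local intersection numbers are measured on the
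orbifold chart. Vanishing to order $\mu$ at $P$ imposes asymptotically
$\mu^2/2n$ conditions. So by \eqref{eq!Re} there is a $D\equiv\lambda A$
with $\lambda<j$ and multiplicity $\ge2$ at $P$. If every component of
$D$ through $P$ has coefficient $<1$, take $\Delta=D$.

Otherwise $P$ lies on an irreducible curve $C\equiv kA$ with
$1\le k\le j-1$. If $C$ has multiplicity $\ge2$ at $P$, take $(1-\ep)C$
plus a small multiple of another curve through $P$. If $C$ has
multiplicity~1, note that
\[
(j-k)A\cdot C=(j-k)kA^3\ge(j-1)A^3>1/n.
\]
So there is a $\Q$-divisor $D'\equiv\lambda'A$ with $\lambda'<j-k$, not
containing $C$, whose local intersection number with $C$ at $P$ is $>1$.
We obtain it by lifting a section of a large multiple of $A$ from $C$,
and a general lift makes the coefficients of $D'$ small. By inversion of
adjunction $(S,C+D')$ is not lc at $P$. Take $\Delta=(1-\ep)C+D'$.

Since $jA$ is Cartier at $P$ and $jA-K_S-\Delta$ is ample, Nadel
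vanishing gives a section of $\Oh_S(jA)$ that is nonzero at $P$. It lifts
to $X$ because $H^1(X,(j-1)A)=0$. \QED

\section{Off the elephant, and proof of Theorem~\ref{th!main}}
\label{s!off}

\subsection{Two estimates}
Fix a point $Q\in X\setminus S$; it is a nonsingular point of $X$. The
first estimate provides an isolating class for $Q$ in the sense of
\cite{CPR}, without using any equations.

\begin{lem}\label{l!iso}
Let $m$ satisfy \eqref{eq!m}, and set $M=m!$. There is a linear system
$\sH\subset|MA|$ with finite base locus, all of whose members have
multiplicity $\ge M/m$ at $Q$.
\end{lem}

\paragraph{Proof} Let $\sH$ be spanned by the powers $f^{M/j}$, where
$1\le j\le m$ and $f\in H^0(X,jA)$ vanishes at $Q$. The multiplicity is as
stated. Let $x$ be the equation of $S$. Given $P\in S$, take $f$ as in
Lemma~\ref{l!bp}, and subtract a constant multiple of $x^j$ to make it
vanish at $Q$. This does not change its value at $P$. So the base locus
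of $\sH$ is disjoint from the ample divisor $S$, and is therefore finite.
\QED

The second estimate uses Nadel vanishing to bound the colength of a
multiplier ideal. This device goes back to Pukhlikov; see Zhuang
\cite{Zh} for its use in K-stability.

\begin{lem}\label{l!t}
Let $m$ and $\tau$ be as in Theorem~\ref{th!est}. Let $E$ be a divisor
over $X$ with centre $Q$, and write $a=a(E)$ and $b=\ord_E\fm_Q$. Then
\[
t(E)\le\tau(a+b)-(\tau-1)\frac bm.
\]
\end{lem}

\paragraph{Proof} Let $D\sim_\Q A$ be effective. We may assume that $D$
does not contain $S$, since removing $S$ and rescaling does not decrease
$\ord_ED$. Take positive rational numbers $\lambda<1/\tau$ and
$\mu<1-\lambda$.

By Lemma~\ref{l!delta}, (I) and inversion of adjunction, $(X,\lambda D)$
is klt near $S$. Its non-klt locus is therefore finite. The same holds for
\[
\Delta=\lambda D+\frac\mu MH,\quad\hbox{with $H\in\sH$ general}.
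\]
Since $-K_X-\Delta$ is ample, Nadel vanishing gives $H^1(\sJ(\Delta))=0$.
So the constants map onto $H^0(\Oh_X/\sJ(\Delta))$, and $\sJ(\Delta)$ has
colength $\le1$. In particular, its stalk at $Q$ contains $\fm_Q$. By the
definition of the multiplier ideal,
\[
b+a>\ord_E\Delta\ge\lambda\ord_ED+\mu b/m.
\]
Now let $\lambda\to1/\tau$ and $\mu\to1-1/\tau$. \QED

\subsection{Proof of Theorem~\ref{th!est}}
We may assume that $\delta(X)<\frac43$. Let $E$ be a divisor computing
$\delta(X)$, as in (A).

\paragraph{Step 1} If the centre of $E$ meets $S$, we are done by
Lemma~\ref{l!delta}, (II). Otherwise, since $S$ is ample, the centre is a
point $Q\notin S$. Let $Y\to X$ be the extraction of $E$, and write
\[
a=a(E),\quad b=\ord_E\fm_Q,\quad\beta=b/a,\quad\ep=b/m.
\]
By Lemma~\ref{l!loc}, (II), $0<\beta\le\frac13$.

\paragraph{Step 2} The class $A-\ep E$ is nef. Indeed, it is positive on
curves in $E$. Any other curve is not contained in the pullback of a
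general $H\in\sH$, and $\ord_EH\ge M\ep$. By Lemma~\ref{l!loc}, (II)
again,
\[
\frac{A^3}{\ep\nu}=\frac{mA^3}{b\nu}\le\frac{d(a-b)^2}4.
\]

\paragraph{Step 3} Lemma~\ref{l!t} says that $t(E)\le aT(\beta)$, where
\[
T(\beta)=\tau+\beta\Bigl(\tau-\frac{\tau-1}m\Bigr).
\]
So Lemma~\ref{l!vol}, (II) gives
\[
\frac4{\delta(X)}=\frac{4s(E)}a\le
\frac\beta m+T(\beta)+\frac{d(1-\beta)^2}{4T(\beta)}.
\]
Since $T(\beta)$ is affine and positive, the right side is a convex
function of $\beta\in[0,\frac13]$. Its values at the two ends are the last
two entries of \eqref{eq!est}. \QED

\subsection{Proof of Theorem~\ref{th!main}}
By Lemma~\ref{l!NL}, (I) and the openness in (A), it is enough to show
that $\delta(X)>1$ when $S$ has Picard rank~1. Set
\[
r_0=\max\{r,3\},\quad d=16-\tfrac23r_0,\quad m=\lfloor d/A^3\rfloor,\quad
\tau=\tfrac12\bigl(1+\sqrt{d+r_0+1}\,\bigr).
\]

We first check \eqref{eq!m}. A K3 surface has Picard rank $\le20$, so
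$r\le20$, and $(m+1)A^3>d\ge\frac83$. If $r\ge3$, then \eqref{eq!main}
says that $rA^3\le d$. If $r=2$ then $2A^3$ is an integer, and if $r=1$
then $A^3$ is an even integer; in both cases \eqref{eq!main} gives
$rA^3\le14=d$. Thus $m\ge r$. Finally, if $m\le2$ then $r\le2$, so that
$d=14$ and $A^3>\frac{14}3$.

It remains to show that the entries of \eqref{eq!est} are $<4$. We have
$(2\tau-1)^2=17+r_0/3$, so that
\[
2.62<\tau<3\quad\hbox{and}\quad d=8(3-\tau)(2+\tau).
\]
The second entry equals $2-\tau+12/\tau$. This decreases with $\tau$, and
is less than $3.97$ at $\tau=2.62$. The third entry is a convex function
of $1/m\in[0,1]$. At $1/m=0$ its value is
\[
\frac{4\tau}3+\frac d{12\tau}=4-\frac{2(3-\tau)(\tau-2)}{3\tau}<4,
\]
and at $1/m=1$ it is
\[
\tau+\frac23+\frac{8(2+\tau)}{9\tau+3}(3-\tau)
<\tau+\frac23+\frac32(3-\tau)=\frac{31}6-\frac\tau2<4.
\]
Hence $\delta(X)>1$. \QED

\section{Maximal centres}\label{s!max}

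A {\em maximal centre} of $X$ is the centre of an extremal divisorial
extraction whose exceptional divisor has negative discrepancy for
$(X,\frac1\mu\sM)$, for some mobile linear system $\sM\equiv\mu A$. Every
Sarkisov link from $X$ starts at one. Excluding curves and nonsingular
points is usually done family by family, as in \cite{CPR}. The elephant
does it in any codimension.

\begin{prop}
Let $X$ be a quasismooth prime Fano $3$-fold with a K3 elephant $S$ of
Picard rank~$1$. If $A^3\le1$ and $rA^3\le4$, then every maximal centre of
$X$ is an orbifold point. Thus every Sarkisov link from $X$ starts with a
Kawamata blowup.
\end{prop}

\paragraph{Proof} Let $Z$ be the intersection of two general members of
$\sM$, so that $A\cdot Z=\mu^2A^3$. By Kawamata \cite{Ka}, the only
extremal extraction whose centre contains an orbifold point is the
Kawamata blowup of that point. So a maximal curve $C$ lies in the
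nonsingular locus, and $A\cdot C\ge1$. But $\mult_CZ>\mu^2$, which
contradicts $A^3\le1$.

At a nonsingular maximal point $Q$ we would have $\mult_QZ>4\mu^2$ (see
\cite{CPR}, Section~5). It is therefore enough to prove that
$\mult_QC\le4(A\cdot C)/A^3$ for every irreducible curve $C$. If
$Q\notin S$, apply Lemma~\ref{l!iso} with $m=\lfloor4/A^3\rfloor$, which
satisfies \eqref{eq!m}. If $Q\in S$ and $C\not\subset S$, then
$\mult_QC\le S\cdot C=A\cdot C$. If $C\equiv kA$ lies on $S$, then
Lemma~\ref{l!lct} gives
\[
\mult_QC\le2/\lct_Q(S,C)\le k(1+\sqrt3)<4k=4(A\cdot C)/A^3.
\]
This covers all the cases. \QED

The numerical conditions hold, for example, in the first case of
Section~\ref{s!exa}.

\end{document}
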